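\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{ithm}{Theorem}
\newtheorem{question}[ithm]{Question}
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{para}[equation]{\bf}

\begin{document}

\title{Essential dimension of congruence covers via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb, Kisin and Wolfson showed that the level $n$ cover of the moduli space of
principally polarized abelian varieties has maximal essential $p$-dimension for
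every prime $p\mid n$. They also proved this for the level $p$ cover of any
subvariety with smooth, generically ordinary reduction. We give a short proof of
both theorems, by reducing a single derivation modulo $p$ and applying the
Frobenius isogeny. The proof needs no Serre--Tate theory, no integral model of a
compression, and no compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following problem goes back to Kronecker and Klein; see \cite[\S 1]{FKW1}
for its history. Throughout, $K$ is an algebraically closed field of
characteristic $0$.

\begin{question}\label{question}
How many variables are needed to express an $n$-torsion point of the general
principally polarized abelian variety of dimension $g$ as an algebraic function,
if rational substitutions are allowed?
\end{question}

To make this precise, let $Y\to X$ be a finite, generically \'etale map of finite
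type $K$-schemes. Its {\em essential dimension} $\ed_K(Y/X)$ is the least
dimension of a finite type $K$-scheme $W$ such that, over a dense open
$U\subset X$, the cover is pulled back from a finite $W$-scheme along a map
$U\to W$ \cite{BR}. Its {\em essential $p$-dimension} $\ed_K(Y/X;p)$ is the least
value of $\ed_K(Y\times_XE/E)$, taken over generically finite maps $E\to X$ whose
degree at each generic point of $X$ is prime to $p$ \cite{RY}. Thus
\[
\ed_K(Y/X;p)\le \ed_K(Y/X)\le \dim X .
\]

Write $\A_g$ for the coarse moduli space over $K$ of principally polarized abelian
varieties of dimension $g$. Let $\A^1_{g,n}$ and $\A_{g,n}$ be the covers obtained
by adding an $n$-torsion point and a symplectic basis of the $n$-torsion,
respectively. (We fix compatible roots of unity in $K$.) Farb, Kisin and Wolfson
answered Question~\ref{question} as follows \cite[Theorem 2]{FKW1}.

\begin{ithm}\label{thm:Ag}
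Let $g\ge1$, let $p$ be a prime factor of $n\ge 2$, and let $Y$ be $\A_{g,n}$ or
$\A^1_{g,n}$. Then
\[
\ed_K(Y/\A_g;p)=\ed_K(Y/\A_g)=\binom{g+1}{2}.
\]
\end{ithm}

They obtained this from a theorem on subvarieties, which is also the source of
their results on moduli of curves and on locally symmetric varieties. Let $\O$ be
a valuation ring of $K$ whose residue field $k$ has characteristic $p$, and let
$N\ge3$ be prime to $p$. Then $\A_{g,N}$ extends to a fine moduli scheme
$\A_{g,N/\O}$, smooth of relative dimension $\binom{g+1}{2}$ over $\O$ \cite{FC}.
Let $\A$ be its universal abelian scheme.

\begin{ithm}\label{thm:Z}
Let $\ZZ\subset\A_{g,N/\O}$ be locally closed, and smooth of relative dimension
$d$ over $\O$. Assume that $\ZZ_k$ contains an ordinary point. If $Y$ is the
restriction to $\ZZ_K$ of $\A[p]$ or of $\A_{g,pN}$, then
\[
\ed_K(Y/\ZZ_K;p)=\ed_K(Y/\ZZ_K)=d .
\]
\end{ithm}

For $K=\bar\Q_p$ this is \cite[Theorem 3]{FKW1}; see also \ref{para:coarse} below.
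The purpose of this note is to give one short proof of Theorems~\ref{thm:Ag}
and~\ref{thm:Z}.

\medskip
\noindent
{\bf Historical Remarks. }
\begin{enumerate}
\item The proof in \cite{FKW1} extends a hypothetical compression to a flat map in
mixed characteristic, using Abhyankar's lemma and Raynaud--Gruson flattening. It
then passes to complete local rings, descends the finite flat group scheme
$\A[p]$ to the target, and concludes by Serre--Tate theory. The refinement in
\cite[\S2]{FKW2} takes the same route. The method of Fakhruddin--Saini \cite{FS},
which reaches some non-ordinary cases, also constructs an integral model of the
compression.
\item Brosnan--Fakhruddin \cite{BF} reproved the result for $\A_g$ using fixed
points on toroidal compactifications. Other arguments at the boundary are given in
\cite{FKW3} and \cite{Chen}. These methods have further applications, but they do
not give Theorem~\ref{thm:Z}, in which $\ZZ_K$ may be proper.
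\end{enumerate}

\medskip
\noindent
{\bf Idea of Proof. }
Over the strict henselization of $\ZZ$ at an ordinary generic point of $\ZZ_k$,
the $p$-torsion is obtained by extracting $p$th roots of certain units $q_{ij}$.
Given a compression to lower dimension, choose a vector field $D$ along its
fibers, and scale it to have nonzero reduction $\delta$. Up to $p$th powers the
$q_{ij}$ are constant along $D$, so $\delta$ kills their residues. These residues
and the $p$th powers generate a field of definition for the abelian variety,
because an ordinary abelian variety with split $p$-torsion is a Frobenius twist.
Hence $\delta$ kills the moduli of the abelian variety, which forces $\delta=0$.

The plan of reducing at an ordinary point, using Kummer theory, and finding a
tangent direction in which $\A[p]$ is constant is due to \cite{FKW1}. We simplify
it in two places. First, the tangent direction is chosen in characteristic $0$, so
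the target of the compression enters only as a subfield and is never reduced
modulo $p$. Second, by working at the generic point of $\ZZ_k$ we can replace
deformation theory by the Frobenius isogeny.

The individual tools are classical. Passing to a field with no extensions of
degree prime to $p$ is a standard device (see e.g.\ \cite{LMMR}), and
Lemma~\ref{lem:pclosed} is a standard fact, proved here by the familiar argument
for the Newton--Puiseux theorem. Detecting Kummer classes by logarithmic
derivatives of residues is the degree one case of a construction of Bloch--Kato
\cite{BK}. Lemma~\ref{lem:frob} is well known from the theory of Igusa curves
(cf.\ \cite[Ch.~12]{KM}). It stands in for Katz's formula relating the $q_{ij}$ to
the Kodaira--Spencer map \cite{Katz}.

\section{Preliminary results}

\subsection{Valued fields}

\begin{para}\label{para:setup}
Let $\ZZ$ be a smooth $\O$-scheme of relative dimension $d$, and $\eta$ a generic
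point of $\ZZ_k$. Let $R$ be the strict henselization of $\O_{\ZZ,\eta}$. Its
residue field $\kappa$ is a separable closure of $k(\eta)$. We write $\bar r$ for
the image in $\kappa$ of $r\in R$.

Choose \'etale coordinates $x_1,\dots,x_d$ near $\eta$. They send $\eta$ to the
generic point of $\mathbb A^d_k\subset\mathbb A^d_{\O}$. The local ring there is
the ring of the Gauss valuation on $K(x_1,\dots,x_d)$, for which the value of a
polynomial is the least value of a coefficient, and $R$ is also the strict
henselization of this ring. The strict henselization of a valuation ring is a
valuation ring with the same value group \cite[Tag 0ASK]{Stacks}. So $R$ is the
ring of a valuation $v$ on a field $M$ algebraic over $K(x_1,\dots,x_d)$, and
\begin{equation}\label{eq:units}
M^\times=K^\times R^\times .
\end{equation}
In particular, the maximal ideal of $\O$ generates that of $R$. Since $R$ is a
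filtered colimit of \'etale $\O[x_1,\dots,x_d]$-algebras, the derivations
$\partial/\partial x_i$ of $M$ preserve $R$. The image of $\Spec M\to\ZZ_K$ is a
generic point.

Fix an algebraic closure $\bar M$. For a subfield $F\subset M$, let $\bar F$ be
its algebraic closure in $\bar M$.
\end{para}

\begin{lemma}\label{lem:pclosed}
The field $M$ has no finite extension of degree $m>1$ prime to $p$.
\end{lemma}
\begin{proof}
Suppose $\alpha$ generates one. After subtracting $\Tr(\alpha)/m$ from $\alpha$,
its minimal polynomial is $f=T^m+a_2T^{m-2}+\dots+a_m$, with $a_m\ne0$. The group
$v(M^\times)=v(K^\times)$ is divisible, so we may divide $\alpha$ by an element of
value $\min_i v(a_i)/i$. Then $f\in R[T]$ and $\bar f\neq T^m$. By Hensel's lemma
$\bar f$ is a power of an irreducible polynomial. As $\kappa$ is separably closed,
$\bar f=(T-a)^m$ for some $a$ algebraic over $\kappa$. The coefficient of
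$T^{m-1}$ gives $ma=0$. Thus $a=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:derivation}
Let $K\subset F\subset M$ be a subfield with $\trdeg_KF<d$. There is a nonzero
derivation $\delta$ of $\kappa$ such that $\delta(\bar q)=0$ for every
$q\in R^\times$ which is a $p$th power in $M\bar F$.
\end{lemma}
\begin{proof}
Since $M/F$ is a transcendental extension in characteristic $0$, there is a
nonzero $F$-derivation $D=\sum a_i\,\partial/\partial x_i$ of $M$. Dividing by a
coefficient of least value, we may assume that all $a_i$ lie in $R$ and that one
of them is $1$. Then $D$ preserves $R$ and, being $\O$-linear, its maximal ideal.
It therefore induces a derivation $\delta$ of $\kappa$, which is nonzero as
$\delta(\bar x_i)=\bar a_i$.

Let $q=y^p$ with $y\in MF'$, where $F'/F$ is finite Galois. The group
$G=\Gal(MF'/M)$ acts on $y$ through a character $\chi\colon G\to\mu_p(K)$, and it
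acts faithfully on $F'$. By linear independence of automorphisms, the Lagrange
resolvent $b=\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma(t)$ is nonzero for some
$t\in F'$. As $G$ also acts on $b$ through $\chi$, we have $y/b\in M^\times$. By
\eqref{eq:units}, $y/b=cw$ with $c\in K^\times$ and $w\in R^\times$. Then
$q=uw^p$, where $u=(bc)^p$ lies in $M$ and is algebraic over $F$. Hence $Du=0$, and
\[
Dq=p\,q\,w^{-1}Dw\in pR. \qedhere
\]
\end{proof}

\subsection{Essential dimension}
The next lemma is the only property of essential $p$-dimension that we use.

\begin{lemma}\label{lem:ed}
Let $Y\to X$ be a finite, generically \'etale map of finite type $K$-schemes, and
let $\Spec M\to X$ be a $K$-morphism whose image is a generic point. There is a
subfield $K\subset F\subset M$ with $\trdeg_KF\le\ed_K(Y/X;p)$ such that
$\Gal(\bar M/M\bar F)$ acts trivially on the fiber of $Y$ over $\Spec\bar M$.
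\end{lemma}
\begin{proof}
Choose $E\to X$, a dense open $U\subset E$, and a map $U\to W$ which realize
$\ed_K(Y/X;p)=\dim W$. The finite $M$-scheme $E\times_X\Spec M$ has degree prime
to $p$, so one of its residue fields has degree prime to $p$ over $M$. By
Lemma~\ref{lem:pclosed} that field is $M$. Hence $\Spec M\to X$ lifts to $E$. The
lift lands at a generic point of $E$, and so in $U$. Let $F\subset M$ be the
residue field of its image in $W$. Then $\trdeg_KF\le\dim W$, and
$Y\times_X\Spec M$ is the base change of a finite $F$-scheme, whose geometric
points are all defined over $\bar F$.
\end{proof}

\section{Essential dimension and torsion of abelian varieties}

\subsection{Ordinary abelian varieties}
Recall that an abelian variety $A$ of dimension $g$ in characteristic $p$ is
{\em ordinary} if $A[p]$ is geometrically isomorphic to
$\mu_p^g\times(\Z/p\Z)^g$. This is an open condition in families.

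\begin{lemma}\label{lem:frob}
Let $L/k$ be a field extension, and let $s\colon\Spec L\to\A_{g,N/k}$ be a point
whose abelian variety $A$ is ordinary. If the connected--\'etale sequence of
$A[p]$ splits over $L$, then $s$ factors through $\Spec L^p$.
\end{lemma}
\begin{proof}
Write $A[p]=A[p]^0\times H$, and set $B=A/H$. Multiplication by $p$ on $A$ induces
an isogeny $B\to A$ with kernel $A[p]/H\cong A[p]^0$. This kernel is a form of
$\mu_p^g$, so it lies in the kernel of the Frobenius isogeny $B\to B^{(p)}$. Both
kernels have order $p^g$, so they are equal and $A\cong B^{(p)}$. Thus $A$ is the
base change of an abelian variety $A_0$ over $L^p$.

A purely inseparable extension of the base field creates no new homomorphisms
between abelian varieties (Chow; see \cite[Theorem 3.19]{Conrad}), and no new
points on the \'etale scheme $A_0[N]$. So the principal polarization and the level
structure also come from $A_0$.
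\end{proof}

\subsection{Monodromy of the $p$-torsion}

\begin{para}\label{para:kummer}
Let $\ZZ$ be as in Theorem~\ref{thm:Z}. Since the ordinary locus is open, it
contains a generic point $\eta$ of $\ZZ_k$. Form $R$, $M$ and $\kappa$ as in
\ref{para:setup}, and let $A$ be the pullback of $\A$ to $R$.

The \'etale quotient of $A[p]$ and the Cartier dual of its connected part are
finite \'etale over the strictly henselian ring $R$, and hence constant. So the
connected--\'etale sequence reads
\begin{equation}\label{eq:ext}
0\to\mu_p^g\to A[p]\to(\Z/p\Z)^g\to0 .
\end{equation}
The preimage $T_i$ of the $i$th basis vector is a $\mu_p^g$-torsor. As $R$ is
local, Kummer theory gives units $q_{ij}\in R^\times$ with
\[
T_i\cong\Spec R[t_1,\dots,t_g]/(t_1^p-q_{i1},\dots,t_g^p-q_{ig}).
\]
Since $A[p]$ is killed by $p$, a splitting of \eqref{eq:ext} is the same as a
point of each $T_i$. Hence \eqref{eq:ext} splits over an $R$-algebra if and only
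if every $q_{ij}$ is a $p$th power in that algebra.
\end{para}

\begin{prop}\label{prop:main}
Let $K\subset F\subset M$ be a subfield such that $\sigma z=\pm z$ for all
$\sigma\in\Gal(\bar M/M\bar F)$ and all $z\in A[p](\bar M)$. Then
$\trdeg_KF\ge d$.
\end{prop}
\begin{proof}
Each $\sigma$ acts trivially on the outer terms of \eqref{eq:ext}, so its only
eigenvalue on $A[p](\bar M)$ is $1$. The hypothesis therefore says that all points
of $A[p]$ are rational over $M\bar F$. In particular, each $q_{ij}$ is a $p$th
power in $M\bar F$.

Suppose that $\trdeg_KF<d$, and let $\delta\neq0$ be the derivation given by
Lemma~\ref{lem:derivation}. Its kernel $\kappa_0$ is a subfield of $\kappa$
containing $\kappa^p$ and all the $\bar q_{ij}$. So the field $L=\kappa_0^{1/p}$
contains $\kappa$, and \eqref{eq:ext} splits over $L$. By Lemma~\ref{lem:frob},
the composite
\[
\Spec L\to\Spec k(\eta)\to\A_{g,N/k}
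\]
factors through $\Spec L^p=\Spec\kappa_0$. As $\ZZ_k$ is a subscheme of
$\A_{g,N/k}$, this means that $k(\eta)\subset\kappa_0$. Thus $\delta$ vanishes on
$k(\eta)$, and hence on its separable closure $\kappa$. This is a contradiction.
\end{proof}

\subsection{Congruence covers}
In both theorems it suffices to bound the essential $p$-dimension from below.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Apply Lemma~\ref{lem:ed} to $Y\to\ZZ_K$ to obtain a field $F$. The fiber of $Y$
over $\Spec\bar M$ is either $A[p](\bar M)$ or its set of symplectic bases. In
both cases $\Gal(\bar M/M\bar F)$ acts trivially on $A[p](\bar M)$, so
Proposition~\ref{prop:main} gives
\[
d\le\trdeg_KF\le\ed_K(Y/\ZZ_K;p). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ag}]
Extend the $p$-adic valuation of $\Q$ to $K$, and let $\O$ be its valuation ring.
Choose $N\ge3$ prime to $p$, and take $\ZZ=\A_{g,N/\O}$ in \ref{para:kummer}. This
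is allowed, since the $g$th power of an ordinary elliptic curve gives an ordinary
point of $\ZZ_k$. The composite $\Spec M\to\A_{g,N}\to\A_g$ has image the generic
point, so Lemma~\ref{lem:ed} applies to $Y\to\A_g$ and yields a field $F$.

The generic principally polarized abelian variety has automorphism group
$\{\pm1\}$. Hence the fiber of $Y$ over $\Spec\bar M$ consists of the symplectic
bases, or the points, of $A[n](\bar M)$ taken up to sign. In either case each
$\sigma\in\Gal(\bar M/M\bar F)$ sends each $z\in A[p](\bar M)\subset A[n](\bar M)$
to $\pm z$. By Proposition~\ref{prop:main},
\[
\binom{g+1}{2}\le\trdeg_KF\le\ed_K(Y/\A_g;p). \qedhere
\]
\end{proof}

We end with two complements, neither of which is used above.

\begin{para}\label{para:coarse}
The cover in \cite[Theorem 3]{FKW1} is denoted there by a restriction of
$\A_{g,p}$, and is treated in \cite[\S3.2]{FKW1} in the two forms appearing in
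Theorem~\ref{thm:Z}. The conclusion also holds for the literal fiber product
$\A_{g,p}\times_{\A_g}\ZZ_K$ of coarse spaces, whenever this is generically
\'etale over $\ZZ_K$, as the definition of essential dimension requires. Indeed,
by semicontinuity an \'etale geometric fiber of $\A_{g,p}\to\A_g$ has at least
$|\Sp_{2g}(\F_p)/\{\pm1\}|$ points. So the automorphisms of the polarized variety
$A_{\bar M}$ act on its $p$-torsion through $\{\pm1\}$, and the second paragraph
of the proof of Theorem~\ref{thm:Ag} applies with $n=p$.
\end{para}

\begin{para}
The argument also gives the refinement in \cite[\S2.3]{FKW2}. Let $\ZZ$ and $\eta$
be as in \ref{para:setup}, and let $\varphi\colon\ZZ\to\A_{g,N/\O}$ be any
$\O$-morphism with $\varphi(\eta)$ ordinary. If the differential of $\varphi_k$
has rank $r$ at $\eta$, then
\[
\ed_K(\varphi_K^*\A[p]/\ZZ_K;p)\ge r .
\]
To see this, take $F$ from Lemma~\ref{lem:ed} and put $e=\trdeg_KF$. The
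$F$-derivations of $M$ form a subspace of dimension $d-e$ in
$\bigoplus_i M\,\partial/\partial x_i$. Gaussian elimination, pivoting each time
on an entry of least value, gives a basis whose coefficient matrix has entries in
$R$ and contains an identity submatrix of size $d-e$. This basis reduces to $d-e$
linearly independent derivations of $\kappa$. By the proofs of
Lemma~\ref{lem:derivation} and Proposition~\ref{prop:main}, each of them kills the
residue field of $\varphi(\eta)$, and so lies in the kernel of the differential.
Hence $d-e\le d-r$, that is, $e\ge r$.
\end{para}

\begin{thebibliography}{LMMR}

\bibitem[BK]{BK}
S.~Bloch and K.~Kato, {\em $p$-adic \'etale cohomology},
Publ. Math. IH\'ES {\bf 63} (1986), 107--152.

\bibitem[BF]{BF}
P.~Brosnan and N.~Fakhruddin, {\em Fixed points, local monodromy, and
incompressibility of congruence covers}, arXiv:2007.01752.

\bibitem[BR]{BR}
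J.~Buhler and Z.~Reichstein, {\em On the essential dimension of a finite group},
Compositio Math. {\bf 106} (1997), 159--179.

\bibitem[Ch]{Chen}
Q.~Chen, {\em Lower bounds on essential dimension for congruence covers of mixed
Shimura varieties}, arXiv:2605.25628.

\bibitem[Co]{Conrad}
B.~Conrad, {\em Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem},
Enseign. Math. {\bf 52} (2006), 37--108.

\bibitem[FS]{FS}
N.~Fakhruddin and R.~Saini, {\em Finite groups scheme actions and incompressibility
of Galois covers: beyond the ordinary case}, Doc. Math. {\bf 27} (2022);
arXiv:2102.05993.

\bibitem[FC]{FC}
G.~Faltings and C.-L.~Chai, {\em Degeneration of abelian varieties},
Springer, 1990.

\bibitem[FKW1]{FKW1}
B.~Farb, M.~Kisin and J.~Wolfson, {\em The essential dimension of congruence
covers}, Compositio Math. {\bf 157} (2021); arXiv:1901.09013.

\bibitem[FKW2]{FKW2}
B.~Farb, M.~Kisin and J.~Wolfson, {\em Modular functions and resolvent problems},
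with an appendix by N.~Harman, arXiv:1912.12536.

\bibitem[FKW3]{FKW3}
B.~Farb, M.~Kisin and J.~Wolfson, {\em Essential dimension via prismatic
cohomology}, Duke Math. J. {\bf 173} (2024), 3059--3106.

\bibitem[Ka]{Katz}
N.~Katz, {\em Serre--Tate local moduli}, in Surfaces alg\'ebriques,
Lecture Notes in Math. {\bf 868}, Springer, 1981, 138--202.

\bibitem[KM]{KM}
N.~Katz and B.~Mazur, {\em Arithmetic moduli of elliptic curves},
Ann. of Math. Studies {\bf 108}, Princeton University Press, 1985.

\bibitem[LMMR]{LMMR}
R.~L\"otscher, M.~MacDonald, A.~Meyer and Z.~Reichstein,
{\em Essential $p$-dimension of algebraic tori}, arXiv:0910.5574.

\bibitem[RY]{RY}
Z.~Reichstein and B.~Youssin, {\em Essential dimensions of algebraic groups and a
resolution theorem for $G$-varieties}, Canad. J. Math. {\bf 52} (2000),
1018--1056.

\bibitem[St]{Stacks}
The Stacks Project Authors, {\em The Stacks Project},
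\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
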